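\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\er{\mathbb R}
\def\ce{\mathbb C}
\def\ef{\mathbb F}
\def\TT{\mathbb T}
\def\ep{\varepsilon}
\def\ext{\operatorname{ext}}
\def\dist{\operatorname{dist}}
\def\di{\,\mathrm{d}}
\def\Mb{M_{\mathrm{bnd}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\numberwithin{equation}{section}

\title{Uniqueness of boundary measures and a problem of Uttersrud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector-valued boundary measures; Choquet--Meyer theorem; $L^1$-predual; $M$-ideal; $G$-space}
\subjclass[2020]{46A55; 46B04; 46B25; 46G10}

\begin{document}

\begin{abstract}
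Let $X$ be a Banach space and let $E$ be a finite-dimensional space without nontrivial $M$-ideals. We prove that $X^*$ is isometric to some $L^1(\lambda,E^*)$ if and only if each functional on $X$ is represented by exactly one equivariant $E^*$-valued boundary measure and this representation preserves the norm. The one-dimensional cases of this vector-valued Choquet--Meyer theorem are due to Lazar and Effros. We then solve a problem of Uttersrud (1978): a real Banach space is a Grothendieck $G$-space if and only if the kernels of its extreme functionals are $M$-ideals and all intersections of $M$-ideals are $M$-ideals. The key point is that these two conditions force uniqueness of boundary measures. We show that they do so for $E=\er$ and for no other $E$. Separability is never assumed.
\end{abstract}

\maketitle

\section{Introduction}

By the Choquet--Bishop--de Leeuw theorem, each point of a compact convex set is the barycenter of a maximal measure. The Choquet--Meyer theorem decides when these measures are unique: this happens exactly if the dual of the space of affine continuous functions is a lattice (see \cite[Section II.3]{alfsen}). Lazar \cite{lazar} found the corresponding statement for a real Banach space $X$. Its dual is isometric to an $L^1$-space if and only if an odd boundary measure on $B_{X^*}$ is determined by the functional it represents. Effros \cite{effros-complex} proved the complex version. Uniqueness among measures of minimal norm was studied by Fuhr and Phelps \cite{fuhr-phelps}.

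For spaces $H\subset C(K,E)$ of vector-valued functions, the existence of representing boundary measures was established by Saab and Talagrand \cite{saab-tal}, and an order-theoretic approach was given by Batty \cite{batty}. Kalenda and Spurn\'y \cite{KS1} set out to find the right notion of uniqueness in this context. They settled the case $H=C(K,E)$, where the vector measure is unique by Singer's theorem and only its scalar lifts need to be compared. In \cite{KS2} they introduced several notions of simpliciality for proper subspaces, relative to the given compact space $K$.

We address two questions. Which Banach spaces have unique $E^*$-valued boundary measures? And can uniqueness be recognized from the ideal structure of the space?

We answer the first question for every finite-dimensional $E$ which is not a nontrivial $\ell^\infty$-sum. This covers all finite-dimensional smooth or strictly convex spaces and the full matrix algebras. The dual ball is replaced by the set of contractions from $X$ to $E$, and oddness by equivariance with respect to the isometry group of $E$. Theorem~\ref{t:CM} says that \emph{the equivariant boundary measures represent $X^*$ bijectively and isometrically if and only if $X^*$ is isometric to some $L^1(\lambda,E^*)$}. The theorems of Lazar and Effros correspond to $E=\er$ and $E=\ce$.

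The second question is an old one. A \emph{$G$-space} is a Banach space isometric to
$$\{f\in C(K)\setsep f(s_\alpha)=c_\alpha f(t_\alpha)\mbox{ for all }\alpha\},$$
where $K$ is compact, $s_\alpha,t_\alpha\in K$ and $c_\alpha$ are scalars. These spaces were introduced by Grothendieck \cite{grothendieck}, who conjectured that they exhaust the $L^1$-preduals. They turned out to form a proper subclass (see \cite{LW}). Uttersrud \cite{uttersrud} showed that a real $G$-space $X$ has the following two properties.
\begin{itemize}
\item The kernel of each extreme point of $B_{X^*}$ is an $M$-ideal.
\item The intersection of any family of $M$-ideals is an $M$-ideal.
\end{itemize}
He asked whether they characterize $G$-spaces among real Banach spaces (see also the introduction of \cite{roy}). Roy \cite{roy} gave a positive answer for separable $L^1$-preduals, extending a theorem of Gleit \cite{gleit} on separable simplex spaces. For related work see \cite{LOU,rao} and \cite[Chapter II]{HWW}. To our knowledge, the problem has remained open both for separable spaces and for $L^1$-preduals.

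We prove in Theorem~\ref{t:uttersrud} that \emph{the answer is positive for all real Banach spaces}. There are two ingredients, one for each of Roy's extra assumptions. Separability is removed by Theorem~\ref{t:limit}: if $M$-ideals are stable under intersections, then limits of $M$-ideals of bounded codimension are $M$-ideals. The assumption of being an $L^1$-predual is removed by Theorem~\ref{t:real}, which derives uniqueness of boundary measures from the two properties above by a variational argument.

The first ingredient works for any $E$. Together with Theorem~\ref{t:CM} it describes those preduals of $L^1(\lambda,E^*)$ whose $M$-ideals are stable under intersections (Theorem~\ref{t:vectorG}). The second ingredient fails as soon as the real dimension of $E$ is at least two (Proposition~\ref{p:example}).

\section{Preliminaries}

Here we fix the notation, recall the known results we need and define our boundary measures. Throughout, $X$ is a nonzero Banach space over $\ef\in\{\er,\ce\}$. The ball $B_{X^*}$ carries the weak$^*$ topology. Measures on compact spaces are Radon.

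\subsection{Maximal measures}\label{ss:choquet}

For positive measures on a compact convex set we write $\nu_1\prec\nu_2$ if $\int f\di\nu_1\le\int f\di\nu_2$ for all convex continuous $f$. This is a partial order. We use the following facts from \cite[Chapter I]{alfsen}.

A measure $\nu$ is maximal if and only if $\int(f^*-f)\di\nu=0$ for all convex continuous $f$. Here $f^*\ge f$ is the upper envelope of $f$. It is bounded, upper semicontinuous and agrees with $f$ at extreme points. Further, the finitely supported probabilities with a given barycenter are weak$^*$ dense among all probabilities with this barycenter.

\begin{lemma}\label{l:diagonal}
Let $\tau$ be a positive measure on $B_{X^*}\times B_{X^*}$ whose first marginal is maximal. Assume that
$$\int f(y)\,(z(x)-y(x))\di\tau(y,z)=0,\qquad f\in C(B_{X^*}),\ x\in X.$$
Then $\tau$ is carried by the diagonal.
\end{lemma}

\begin{proof}
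By regularity, the assumption extends to bounded Borel functions $f$. Let $\phi=\max_{k\le n}\phi_k$, where $\phi_k(y)=\operatorname{Re}y(x_k)+c_k$. Choose a Borel partition $(A_k)$ of $B_{X^*}$ with $\phi=\phi_k$ on $A_k$. Then
$$\int\phi(z)\di\tau\ge\sum_k\int\chi_{A_k}(y)\phi_k(z)\di\tau=\int\phi(y)\di\tau.$$
Such functions $\phi$ are uniformly dense among convex continuous functions. So the second marginal dominates the first one, and by maximality they coincide. Taking $f(y)=\overline{y(x)}$ we get
$$\int\abs{z(x)-y(x)}^2\di\tau=\int\abs{z(x)}^2\di\tau-\int\abs{y(x)}^2\di\tau=0.$$
Hence $z(x)=y(x)$ on the support of $\tau$ for every $x\in X$.
\end{proof}

\subsection{$L$-summands and $M$-ideals}

A projection $P$ on $X^*$ is an \emph{$L$-projection} if $\norm{y}=\norm{Py}+\norm{y-Py}$ for $y\in X^*$. Its range is called an \emph{$L$-summand} and it determines $P$. A closed subspace $J\subset X$ is an \emph{$M$-ideal} if $J^\perp$ is an $L$-summand. These notions come from \cite{AE}. The following facts may be found in \cite[Section I.1]{HWW}.

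\begin{enumerate}[(M1)]
\item Any two $L$-projections commute. Finite sums and arbitrary intersections of $L$-summands are $L$-summands. The closed linear span of any family of $M$-ideals is an $M$-ideal.
\item If the ranges of $L$-projections $P_1,\dots,P_n$ have pairwise trivial intersections, then $P_jP_k=0$ for $j\ne k$ and $\sum_j\norm{P_jy}\le\norm y$ for $y\in X^*$.
\item If $N$ is an $L$-summand, then $\ext B_N=N\cap\ext B_{X^*}$. Hence a weak$^*$ closed $L$-summand is the weak$^*$ closed span of the extreme points of $B_{X^*}$ which it contains.
\end{enumerate}

A nonzero $L$-summand is \emph{minimal} if it contains no other nonzero $L$-summand. We say that $X$ has \emph{property $(I)$} if the intersection of any family of $M$-ideals of $X$ is an $M$-ideal.

From now on, \emph{$E$ is a nonzero finite-dimensional space over $\ef$ whose only $M$-ideals are $\{0\}$ and $E$}. This assumption is mainly used in the following way.

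\begin{lemma}\label{l:scalar}
If each extreme point of $B_{E^*}$ is an eigenvector of an operator $S\in L(E^*)$, then $S$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The space $E^*$ is the direct sum of the eigenspaces of $S$. Let $P_1,\dots,P_n$ be the associated projections. The inequality $\sum_j\norm{P_je^*}\le1$ holds on $\ext B_{E^*}$, hence on $B_{E^*}$. So each $P_j$ is an $L$-projection, which forces $n=1$.
\end{proof}

\subsection{Equivariant boundary measures}\label{ss:boundary}

Let $\Omega$ be the unit ball of $L(X,E)$ with the topology of pointwise convergence. It is compact. Set
$$\Omega_1=\{a\in\Omega\setsep a^*\colon E^*\to X^*\mbox{ is an isometric embedding}\}.$$
This is a Borel set, as the functions $a\mapsto\norm{a^*e^*}$ are lower semicontinuous and $E^*$ is separable. For $x\in X$ define $\widehat x\in C(\Omega,E)$ by $\widehat x(a)=ax$. We identify $C(\Omega,E)^*$ with the space $M(\Omega,E^*)$ of $E^*$-valued measures equipped with the total variation norm. A measure $\mu\in M(\Omega,E^*)$ \emph{represents} the functional
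$$R\mu(x)=\int\widehat x\di\mu,\qquad x\in X.$$
Clearly $\norm{R\mu}\le\norm\mu$.

The compact group $\Gamma$ of linear isometries of $E$ acts on $\Omega$ by composition. Using the Haar probability of $\Gamma$ we set
$$\Pi f(a)=\int_\Gamma U^{-1}f(Ua)\di U,\qquad f\in C(\Omega,E).$$
Then $\Pi$ is a norm-one projection onto the space of \emph{equivariant} functions, i.e., those satisfying $f(Ua)=Uf(a)$. Each $\widehat x$ is equivariant, so $R\Pi^*=R$. Uniqueness can therefore be expected only among measures with $\Pi^*\mu=\mu$. We call them \emph{equivariant}. Equivalently, $\mu(UA)=\mu(A)\circ U^{-1}$ for $U\in\Gamma$ and $A\subset\Omega$ Borel. The variation of such a measure is $\Gamma$-invariant.

A positive measure $\sigma$ on $\Omega$ is a \emph{boundary measure} if it is carried by $\Omega_1$ and, for each $e^*\in\ext B_{E^*}$, its image under $a\mapsto a^*e^*$ is a maximal measure on $B_{X^*}$. A vector measure is a boundary measure if its variation is. We denote by $\Mb(X,E)$ the set of equivariant boundary measures in $M(\Omega,E^*)$. For $E=\er$ these are the odd boundary measures on $B_{X^*}$.

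\begin{lemma}\label{l:average}
$\Mb(X,E)$ is a closed subspace of $M(\Omega,E^*)$. If $\mu$ is a boundary measure, then $\Pi^*\mu\in\Mb(X,E)$.
\end{lemma}

\begin{proof}
Consider the family consisting of $\chi_{\Omega\setminus\Omega_1}$ and of the functions $a\mapsto(f^*-f)(a^*e^*)$, where $f$ is convex and continuous on $B_{X^*}$ and $e^*\in\ext B_{E^*}$. It is a $\Gamma$-invariant family of nonnegative bounded Borel functions. A measure $\mu$ is a boundary measure if and only if $\int\phi\di\abs\mu=0$ for each $\phi$ from this family. This gives the first assertion.

Further, $\abs{\Pi^*\mu}$ is dominated by the image of the Radon product $\mathrm dU\times\abs\mu$ under $(U,a)\mapsto Ua$. So the second assertion follows from the Fubini theorem for Radon products.
\end{proof}

\subsection{Homogeneous spaces}\label{ss:homog}

Set
$$\partial=\{a\in\Omega_1\setsep\ker a\mbox{ is an $M$-ideal}\}$$
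and let $\Delta$ be the closure of $\partial$ in $\Omega$. Both sets are $\Gamma$-invariant. If $a\in\partial$, then $a^*(E^*)$ is a minimal $L$-summand and, by (M3), $a^*$ maps $\ext B_{E^*}$ into $\ext B_{X^*}$. Therefore the space
$$M_0=\{\mu\in M(\Omega,E^*)\setsep\mu\mbox{ is equivariant and carried by a $\sigma$-compact subset of }\partial\}$$
is contained in $\Mb(X,E)$.

We call $X$ \emph{$E$-homogeneous} if each extreme point of $B_{X^*}$ belongs to $a^*(E^*)$ for some $a\in\partial$. For $E=\ef$ this means that the kernel of each extreme functional is an $M$-ideal, and then $\partial=\ext B_{X^*}$. If $X$ is $E$-homogeneous, then $\norm x=\sup_{a\in\partial}\norm{ax}$. Moreover, (M3) and minimality yield
\begin{equation}\label{eq:hull}
J=\bigcap\{\ker a\setsep a\in\partial,\ J\subset\ker a\}\quad\mbox{for each $M$-ideal }J\subset X.
\end{equation}

If $X^*=L^1(\lambda,E^*)$ and $0<\lambda(A)<\infty$, we define $a_A\in\Omega_1$ by
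$$a_A^*e^*=\lambda(A)^{-1}\chi_A\,e^*,\qquad e^*\in E^*.$$
An extreme point of $B_{X^*}$ is supported by an atom $A$ of finite measure, and for such $A$ we have $a_A\in\partial$. Thus every predual of $L^1(\lambda,E^*)$ is $E$-homogeneous.

\section{A vector-valued Choquet--Meyer theorem}

This section is devoted to the following result.

\begin{thm}\label{t:CM}
The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X^*$ is isometric to $L^1(\lambda,E^*)$ for some measure $\lambda$.
\item Each $x^*\in X^*$ is represented by exactly one $\mu\in\Mb(X,E)$, and $\norm\mu=\norm{x^*}$.
\end{enumerate}
\end{thm}

The dual of $X$ carries no lattice structure in general, so we obtain uniqueness from an approximation argument of Korovkin type. We begin with a factorization modelled on the theory of nuclear $C^*$-algebras (cf. \cite{CE}).

\begin{lemma}\label{l:factor}
If $X^*=L^1(\lambda,E^*)$, then there are nets of contractions $a_\alpha\colon X\to\ell^\infty_{m_\alpha}(E)$ and $b_\alpha\colon\ell^\infty_{m_\alpha}(E)\to X$ such that $\norm{b_\alpha a_\alpha x-x}\to0$ for $x\in X$.
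\end{lemma}

\begin{proof}
The products $ba$ of such contractions form a convex set. Indeed, $tba+(1-t)b'a'$ is the composition of $x\mapsto(ax,a'x)$ and $(u,u')\mapsto tbu+(1-t)b'u'$. So it suffices to approximate the identity in the weak operator topology. By boundedness it is enough to test on simple functions in $L^1(\lambda,E^*)$.

Let $A_1,\dots,A_m$ be disjoint sets of finite positive measure. Put $Y=\ell^\infty_m(E)$ and $a=(a_{A_j})_j\colon X\to Y$. The contraction $c\colon X^*\to Y^*$ given by $cg=(\int_{A_j}g\di\lambda)_j$ satisfies $a^*cg=g$ whenever $g=\sum_j\chi_{A_j}e_j^*$. By the principle of local reflexivity \cite{dean}, $c$ is the pointwise limit of a net $(b_\beta^*)$, where $b_\beta\colon Y\to X$ are contractions. Then $(b_\beta a)^*g\to g$ for all $g$ of the above form.
\end{proof}

\begin{prop}\label{p:korovkin}
Assume that $X^*=L^1(\lambda,E^*)$. Let $\sigma$ be a positive boundary measure and let $h\in C(\Omega,E)$ be equivariant with $\norm h\le1$. Then $h$ lies in the weak$^*$ closure of $\{\widehat x\setsep x\in B_X\}$ in $L^\infty(\sigma,E)$.
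\end{prop}

\begin{proof}
Take the nets from Lemma~\ref{l:factor}. Write $a_\alpha=(a_{\alpha,j})_j$ with $a_{\alpha,j}\in\Omega$ and $b_\alpha u=\sum_jb_{\alpha,j}u_j$ with $b_{\alpha,j}\in L(E,X)$. Put
$$x_\alpha=\sum_jb_{\alpha,j}h(a_{\alpha,j})\in B_X.$$
We show that a subnet of $(\widehat{x_\alpha})$ converges to $h$.

\smallskip
{\tt Step 1:} Passing to a limit measure.
\smallskip

For $q\in\Omega$ the operator $qb_\alpha$ is a contraction, so
\begin{equation}\label{eq:sum}
\sum_j\norm{(qb_{\alpha,j})^*e^*}\le\norm{e^*},\qquad e^*\in E^*.
\end{equation}
Define $L(E)$-valued measures $\Theta_\alpha$ on $\Omega\times\Omega$ by
$$\int\phi\di\Theta_\alpha=\sum_j\int\phi(q,a_{\alpha,j})\,qb_{\alpha,j}\di\sigma(q),\qquad\phi\in C(\Omega\times\Omega).$$
Since $\dim E<\infty$, they are uniformly bounded by \eqref{eq:sum}. We may thus assume that they weak$^*$ converge. Write the limit as $\Phi\tau$, where $\tau$ is a positive measure and $\Phi=\Phi(q,a)$ is a bounded Borel function with values in $L(E)$. For $f\in C(\Omega)$ and $x\in X$ we get
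\begin{align}
\int f(q)\,\Phi ax\di\tau&=\lim_\alpha\int f(q)\,qb_\alpha a_\alpha x\di\sigma=\int f(q)\,qx\di\sigma,\label{eq:mart}\\
\int f(q)\,\Phi h(a)\di\tau&=\lim_\alpha\int f\,\widehat{x_\alpha}\di\sigma.\label{eq:limit}
\end{align}
Moreover, \eqref{eq:sum} and the weak$^*$ lower semicontinuity of the norm of $M(\Omega\times\Omega,E^*)$ give
\begin{equation}\label{eq:mass}
\int f(q)\norm{\Phi^*e^*}\di\tau\le\norm{e^*}\int f\di\sigma\qquad\mbox{if }f\ge0.
\end{equation}

\smallskip
{\tt Step 2:} Let $e^*\in\ext B_{E^*}$ and $w=\norm{\Phi^*e^*}$. Then the first marginal of $w\tau$ is $\sigma$, and
\begin{equation}\label{eq:eigen}
a^*\Phi^*e^*=\norm{\Phi^*e^*}\,q^*e^*\qquad\tau\mbox{-almost everywhere}.
\end{equation}

By \eqref{eq:mass}, the first marginal of $w\tau$ equals $\sigma-\rho$ for some $\rho\ge0$. Let $\tau'$ be the sum of the image of $w\tau$ under
$$(q,a)\mapsto\left(q^*e^*,\ w^{-1}a^*\Phi^*e^*\right)$$
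and the image of $\rho$ under $q\mapsto(q^*e^*,0)$. Luzin's theorem applied to $\Phi$ shows that $\tau'$ is a Radon measure on $B_{X^*}\times B_{X^*}$. Its first marginal is the image of $\sigma$ under $q\mapsto q^*e^*$, hence it is maximal. By \eqref{eq:mart}, for $f\in C(B_{X^*})$ and $x\in X$ we have
$$\int f(y)z(x)\di\tau'=\int f(q^*e^*)\,e^*(\Phi ax)\di\tau=\int f(q^*e^*)\,e^*(qx)\di\sigma=\int f(y)y(x)\di\tau'.$$
So $\tau'$ is carried by the diagonal by Lemma~\ref{l:diagonal}. This proves \eqref{eq:eigen}. It also gives $\rho=0$, because $\rho\le\sigma$ and $q^*e^*\ne0$ on $\Omega_1$.

\smallskip
{\tt Step 3:} Conclusion.
\smallskip

We apply Step 2 to a countable dense subset of $\ext B_{E^*}$. It follows that for $\tau$-almost every $(q,a)$ with $\Phi(q,a)\ne0$ we have $q\in\Omega_1$ and the equality in \eqref{eq:eigen} holds for all $e^*\in\ext B_{E^*}$ simultaneously.

Fix such a point. Then $a^*\Phi^*=q^*S$, where $S\in L(E^*)$ satisfies $Se^*=\norm{\Phi^*e^*}e^*$ on $\ext B_{E^*}$. By Lemma~\ref{l:scalar}, the number $w=\norm{\Phi^*e^*}$ does not depend on $e^*\in\ext B_{E^*}$ and $\Phi a=wq$. In particular $\norm\Phi=w$, and for any $e^*\in E^*$ we have
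$$w\norm{e^*}=\norm{a^*\Phi^*e^*}\le\norm{\Phi^*e^*}\le w\norm{e^*}.$$
Thus $U=\Phi/w$ belongs to $\Gamma$ and $Ua=q$. As $h$ is equivariant, $\Phi h(a)=wh(q)$.

The last equality is trivial where $\Phi=0$. Since the first marginal of $w\tau$ is $\sigma$, the left-hand side of \eqref{eq:limit} equals $\int fh\di\sigma$. The net $(\widehat{x_\alpha})$ is bounded and $C(\Omega)$ is dense in $L^1(\sigma)$, so $\widehat{x_\alpha}\to h$ weak$^*$.
\end{proof}

Existence follows the classical pattern of refining decompositions.

\begin{lemma}\label{l:exist}
Assume that $X^*=L^1(\lambda,E^*)$ and $0<\lambda(A)<\infty$. Then there is a boundary probability $\sigma$ with $\int\widehat x\di\sigma=a_Ax$ for $x\in X$.
\end{lemma}

\begin{proof}
For a finite partition $\pi$ of $A$ into sets of positive measure put
$$\sigma_\pi=\sum_{C\in\pi}\frac{\lambda(C)}{\lambda(A)}\,\ep_{a_C},$$
where $\ep_a$ is the Dirac measure. Direct the partitions by refinement modulo null sets and let $\sigma$ be a weak$^*$ cluster point of $(\sigma_\pi)$. The required equality holds for each $\sigma_\pi$, hence for $\sigma$. It implies that $\norm{e^*}=\norm{a_A^*e^*}\le\int\norm{a^*e^*}\di\sigma(a)$ for $e^*\in E^*$. So $\sigma$ is carried by $\Omega_1$.

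Fix $e^*\in\ext B_{E^*}$ and let $\nu$ be the image of $\sigma$ under $a\mapsto a^*e^*$. Its barycenter is $y=a_A^*e^*$. Let $y=\sum_kt_ky_k$ be a convex combination with $t_k>0$ and $y_k\in B_{X^*}$. As $\norm y=1$, we have $\norm{y(\omega)}=\sum_kt_k\norm{y_k(\omega)}$ almost everywhere. Since $e^*$ is extreme, $y_k=f_ke^*$ with probability densities $f_k$ satisfying $\sum_kt_kf_k=\chi_A/\lambda(A)$. The conditional expectations
$$y_{k,\pi}=\sum_{C\in\pi}\Big(\int_Cf_k\di\lambda\Big)a_C^*e^*$$
converge to $y_k$ in norm. For a convex continuous $\phi$ on $B_{X^*}$ we have
$$\sum_kt_k\phi(y_{k,\pi})\le\sum_{C\in\pi}\frac{\lambda(C)}{\lambda(A)}\phi(a_C^*e^*)=\int\phi(a^*e^*)\di\sigma_\pi(a).$$
In the limit we get $\sum_kt_k\ep_{y_k}\prec\nu$. By Section~\ref{ss:choquet}, $\nu$ dominates all probabilities with barycenter $y$. Hence it is maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CM}]
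$(1)\implies(2)$: Let $\mu\in\Mb(X,E)$. It has a density in $L^1(\abs\mu,E^*)$. So Proposition~\ref{p:korovkin} gives $\abs{\int h\di\mu}\le\norm{R\mu}$ for each equivariant $h$ with $\norm h\le1$. As $\mu=\Pi^*\mu$, we get $\norm\mu=\norm{R\mu}$.

Thus $R$ maps $\Mb(X,E)$ isometrically onto a closed subspace of $X^*$. If $A$ and $\sigma$ are as in Lemma~\ref{l:exist} and $e^*\in E^*$, then $\Pi^*(e^*\sigma)$ belongs to $\Mb(X,E)$ by Lemma~\ref{l:average}, and it represents $a_A^*e^*$. So this subspace contains all simple functions, and hence it equals $X^*$.

$(2)\implies(1)$: We show that $\Mb(X,E)$ is always of the form $L^1(\lambda,E^*)$. Take a maximal family $(\sigma_i)$ of mutually singular $\Gamma$-invariant boundary probabilities. The Lebesgue decomposition with respect to an invariant measure preserves equivariance. Hence $\Mb(X,E)$ is the $\ell^1$-sum of the spaces
$$Y_i=\{g\in L^1(\sigma_i,E^*)\setsep\mbox{for each }U\in\Gamma,\ g(Ua)=g(a)\circ U^{-1}\mbox{ a.e.}\}.$$

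Fix $i$. The cosets $\Gamma S$ in $GL(E)$ admit a Borel transversal \cite[Theorem 12.17]{kechris}. So there is a Borel map $\gamma_0\colon GL(E)\to\Gamma$ with $\gamma_0(US)=U\gamma_0(S)$. The open invariant sets $O_b=\{a\in\Omega\setsep ab\in GL(E)\}$, $b\in L(E,X)$, cover $\Omega_1$. Hence $\sigma_i$ is carried by a countable union $\bigcup_nO_{b_n}$. On this union put $\gamma(a)=\gamma_0(ab_n)$, where $n$ is the first index with $a\in O_{b_n}$. Then $\gamma(Ua)=U\gamma(a)$.

Consequently, $g\mapsto g(\cdot)\circ\gamma(\cdot)$ is an isometry of $Y_i$ onto $L^1(\lambda_i,E^*)$, where $\lambda_i$ is the restriction of $\sigma_i$ to the $\sigma$-algebra of sets which each $U\in\Gamma$ preserves up to a null set. It remains to take for $\lambda$ the direct sum of the measures $\lambda_i$.
\end{proof}

\begin{remark}
The assumption on $M$-ideals of $E$ cannot be omitted. For the real spaces $E=\ell^\infty_2$ and $X=\ell^\infty_4$ assertion $(1)$ holds. However, $\partial$ consists of six orbits, so $\dim M_0=12>\dim X^*$.
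\end{remark}

\section{Limits of $M$-ideals}

We now turn to spaces with property $(I)$. The next theorem is what allows us to work without separability. Its proof uses a gliding hump in the spirit of the construction of weak$^*$ basic sequences in \cite{JR}.

\begin{thm}\label{t:limit}
Assume that $X$ has property $(I)$. Let $(J_i)$ be a net of $M$-ideals of codimension at most $n$, where $n\in\mathbb N$. Then
$$\{x\in X\setsep\dist(x,J_i)\to0\}$$
is an $M$-ideal.
\end{thm}

\begin{proof}
{\tt Step 1:} Reductions.
\smallskip

The set in question is the intersection of the subspaces
$$Y=\{x\in X\setsep\lim\nolimits_{\mathcal U}\dist(x,J_i)=0\}$$
over all ultrafilters $\mathcal U$ containing the tails of the net. By $(I)$ it suffices to treat one such $Y$. It is closed. Its codimension is at most $n$, since any $(n+1)$-dimensional subspace contains unit vectors $x_i\in J_i$, and then $\lim_{\mathcal U}x_i\in Y$.

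Each $J_i^\perp$ is the $\ell^1$-sum of $n$ $L$-summands $N_i^1,\dots,N_i^n$, each of them minimal or zero. We have $\dist(x,J_i)=\max_k\dist(x,(N_i^k)_\perp)$. Using $(I)$ again, we may assume that each $N_i=J_i^\perp$ is minimal or zero. Let $P_i$ be the $L$-projection onto $N_i$.

If $i\mapsto N_i$ is constant on a set from $\mathcal U$, there is nothing to prove. Assume it is not. By (M2), given $y\in X^*$ and $\ep>0$, only finitely many $L$-projections $P$ with minimal range satisfy $\norm{Py}>\ep$. Therefore
\begin{equation}\label{eq:null}
\lim\nolimits_{\mathcal U}\norm{P_iy}=0,\qquad y\in X^*.
\end{equation}

\smallskip
{\tt Step 2:} If $W\subset Y$ is a closed subspace of finite codimension and $x\in W$, then $\lim_{\mathcal U}\dist(x,W\cap J_i)=0$.
\smallskip

The space $W^\perp$ is finite-dimensional. By \eqref{eq:null}, for all $i$ in a set from $\mathcal U$ we have $\norm{P_iv}\le\frac12\norm v$ for $v\in W^\perp$. For these $i$, for $v\in W^\perp$ and $d\in N_i$ we get
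$$\norm{v+d}=\norm{P_iv+d}+\norm v-\norm{P_iv}\ge\norm d.$$
Hence $\abs{(v+d)(x)}=\abs{d(x)}\le\norm{v+d}\dist(x,J_i)$. Since $(W\cap J_i)^\perp=W^\perp+N_i$, we conclude that $\dist(x,W\cap J_i)\le\dist(x,J_i)$.

\smallskip
{\tt Step 3:} If $x\in Y$ and $z\in X\setminus Y$, then some $M$-ideal contains $x$ but not $z$.
\smallskip

We may assume that $\lim_{\mathcal U}\dist(z,J_i)>1$. By induction on $m$ we choose indices $i_1,i_2,\dots$ with $\dist(z,J_{i_m})>1$ and vectors $x_{k,m}$, $0\le k\le m$, such that
$$x_{k,k}=x,\qquad x_{k,m}\in W_{k,m}=Y\cap\bigcap_{k<l\le m}J_{i_l},\qquad\norm{x_{k,m+1}-x_{k,m}}<2^{-m}.$$
To pass from $m$ to $m+1$, apply Step 2 to the finitely many pairs $(W_{k,m},x_{k,m})$, $k\le m$.

The limit $x_k=\lim_mx_{k,m}$ belongs to $I_k=\bigcap_{l>k}J_{i_l}$, and $\norm{x_k-x}\le2^{1-k}$. By $(I)$, the spaces $I_k$ form an increasing sequence of $M$-ideals. By (M1), the closure of their union is an $M$-ideal. It contains $x$, and its distance from $z$ is at least $1$.

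\smallskip
{\tt Step 4:} Conclusion.
\smallskip

By $(I)$, each $x\in Y$ lies in a smallest $M$-ideal. By Step 3 this $M$-ideal is contained in $Y$. So $Y$ is the closed span of a family of $M$-ideals, and (M1) applies.
\end{proof}

We will use the theorem through the following condition.
\begin{enumerate}
\item[$(L)$] Each nonzero $q\in\Delta$ is of the form $Sa$, where $a\in\partial$ and $S\in L(E)$ is invertible.
\end{enumerate}
Note that in this situation $\norm S=\norm q\le1$.

\begin{cor}\label{c:L}
An $E$-homogeneous space with property $(I)$ satisfies $(L)$.
\end{cor}

\begin{proof}
Let $a_i\in\partial$ converge to $q\ne0$. Then $\dist(x,\ker a_i)=\norm{a_ix}\to\norm{qx}$ for $x\in X$. By Theorem~\ref{t:limit}, $\ker q$ is an $M$-ideal. By \eqref{eq:hull}, it is contained in $\ker a$ for some $a\in\partial$. As $a$ is surjective, a comparison of codimensions shows that $\ker q=\ker a$ and that $q$ is surjective. The assertion follows.
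\end{proof}

\section{Uniqueness of boundary measures via $M$-ideals}

In this section \emph{$X$ is a real $\er$-homogeneous space with property $(I)$}. In other words, for every $D\subset\partial=\ext B_{X^*}$ the weak$^*$ closed span $N_D$ of $D$ is an $L$-summand. We prove the following theorem.

\begin{thm}\label{t:real}
If $\mu$ is an odd measure carried by a $\sigma$-compact subset of $\ext B_{X^*}$, then $\norm{R\mu}=\norm\mu$.
\end{thm}

We need two lemmata. In both of them $F\subset\ext B_{X^*}$ is a nonempty compact set and $u\in B_X$ satisfies $z(u)>0$ for $z\in F$. We put $F_u=\{z/z(u)\setsep z\in F\}$ and denote by $C$ the weak$^*$ closed convex hull of the compact set $F_u\cup-F_u$.

The first lemma is where real scalars are essential. It is an argument of Bishop--Phelps type, and it may be compared with Ellis's facial characterization of simplices \cite{ellis}.

\begin{lemma}\label{l:BP}
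The unit ball of $N_F$ is contained in $C$.
\end{lemma}

\begin{proof}
Consider the continuous seminorm $p(x)=\max_{z\in F_u}\abs{z(x)}$. By the bipolar theorem, $C=\{y\in X^*\setsep y\le p\}$. So it suffices to show that $\dist(x,F_\perp)\le p(x)$ for $x\in X$.

Assume that $p(x)<\theta\dist(x,F_\perp)$ for some $x\in X$ and $\theta\in(0,1)$. Ekeland's variational principle \cite[Lemma 3.13]{phelps} yields $v\in X$ such that
$$p(v)+\theta\norm{v-x}\le p(x)$$
and the function $p+\theta\norm{\,\cdot-v}$ attains its minimum at $v$. The first property gives $v\notin F_\perp$, so $c=p(v)>0$. The second one and the sum rule for subdifferentials \cite[Theorem 3.16]{phelps} give a subgradient $\psi$ of $p$ at $v$ of norm at most $\theta$. That is,
$$\psi\in C,\qquad\psi(v)=c,\qquad\norm\psi\le\theta.$$

The functional $\psi$ is the barycenter of a probability on $F_u\cup-F_u$. This probability must be carried by the points taking the value $c$ at $v$. Set
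$$F_\pm=\{z\in F\setsep z(v)=\pm c\,z(u)\}.$$
Splitting the probability between $F_u$ and $-F_u$, we obtain
$$\psi=\psi_+-\psi_-,\qquad\psi_\pm\in N_{F_\pm},\qquad\psi_+(u)+\psi_-(u)=1.$$

Let $P$ be the $L$-projection onto $N_{F_+}$. As $L$-projections commute, $P\psi_-\in N_{F_+}\cap N_{F_-}$. Hence $P\psi_-$ annihilates both $v-cu$ and $v+cu$, and so it annihilates $u$. Therefore $(P\psi)(u)=\psi_+(u)$ and $(\psi-P\psi)(u)=-\psi_-(u)$. We get
$$\norm\psi=\norm{P\psi}+\norm{\psi-P\psi}\ge\psi_+(u)+\psi_-(u)=1,$$
which contradicts $\norm\psi\le\theta$.
\end{proof}

\begin{lemma}\label{l:saturation}
$N_F\cap\ext B_{X^*}=F\cup-F$.
\end{lemma}

\begin{proof}
Let $e\in\ext B_{X^*}\setminus(F\cup-F)$ and let $P$ be the $L$-projection onto $\er e$. Put $\delta=\min_{z\in F}z(u)$ and fix $\ep\in(0,\delta)$. For $z\in F$ we have $\dist(z,\er e)=1$ by (M2). So there is $x_z\in B_X$ with $e(x_z)=0$ and $z(x_z)>1-\ep$. If $y$ belongs to the slice
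$$S_z=\{y\in B_{X^*}\setsep y(x_z)\ge1-\ep\},$$
then $\norm{y-Py}\ge(y-Py)(x_z)\ge1-\ep$, and hence $\norm{Py}\le\ep$.

Finitely many of these slices cover $F$. They are compact and convex, so the absolutely convex hull of their union is compact. Hence it contains $\delta C$. It follows that $\norm{Py}\le\ep/\delta<1$ for $y\in C$. Thus $e\notin C$, and $e\notin N_F$ by Lemma~\ref{l:BP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Since $\mu$ is odd, $\mu^-$ is the reflection of $\mu^+$. Hence $R\mu=2R\mu^+$ and $\norm\mu=2\norm{\mu^+}$. As $\mu^+\perp\mu^-$, the measure $\mu^+$ is carried by a Borel set $A\subset\ext B_{X^*}$ with $A\cap-A=\emptyset$.

Fix $\ep\in(0,1)$. The open sets $\{z\setsep z(u)>1-\ep\}$, $u\in B_X$, cover $A$. By regularity there are disjoint nonempty compact sets $F_1,\dots,F_m\subset A$ and vectors $u_j\in B_X$ such that $z(u_j)>1-\ep$ on $F_j$ and $\mu^+(A\setminus\bigcup_jF_j)<\ep$.

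The sets $F_j\cup-F_j$ are pairwise disjoint. By Lemma~\ref{l:saturation} and (M3), the $L$-summands $N_{F_j}$ have pairwise trivial intersections. Since $R(\mu^+|_{F_j})\in N_{F_j}$, we deduce from (M2) that
$$\norm{R\mu^+}\ge\sum_j\norm{R(\mu^+|_{F_j})}-\ep\ge(1-\ep)\left(\norm{\mu^+}-\ep\right)-\ep.$$
Letting $\ep\to0$ completes the proof.
\end{proof}

\section{Spaces defined by two-point relations}

We return to a general $E$ and combine the preceding results. In the first subsection we transfer measures from $\Delta$ to $\partial$. The second one contains the characterizations and the third one shows their limits.

\subsection{Transference to the boundary}

Put
$$H=\{f\in C(\Delta,E)\setsep f(Sq)=Sf(q)\mbox{ whenever }S\in L(E)\mbox{ and }q,Sq\in\Delta\}.$$
This space contains $\widehat x|_\Delta$ for each $x\in X$. If $E=\ef$, it is a $G$-space. For a subspace $J\subset X$ we set $\Delta_J=\{q\in\Delta\setsep J\subset\ker q\}$. This is a closed $\Gamma$-invariant set, and $\Delta_{\{0\}}=\Delta$.

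\begin{lemma}\label{l:transfer}
Assume $(L)$. For each $\mu\in M(\Delta_J,E^*)$ there is $\widetilde\mu\in M_0$ carried by $\Delta_J$ such that $\norm{\widetilde\mu}\le\norm\mu$ and $\int f\di\widetilde\mu=\int f\di\mu$ for $f\in H$.
\end{lemma}

\begin{proof}
If $0\in\Delta$, then all $f\in H$ vanish at $0$. So we may assume that $\mu(\{0\})=0$. By Luzin's theorem, $\mu$ is carried by countably many disjoint compact subsets of $\Delta_J\setminus\{0\}$, on each of which all the functions $q\mapsto\norm{q^*e^*}$ are continuous. (It suffices to arrange this for a countable dense set of $e^*$.) By summation we may assume that $\mu$ is carried by one such set $F$.

We claim that
$$\Lambda=\{(S,a)\in B_{L(E)}\times\partial\setsep Sa\in F\}$$
is compact. Let $(S_i,a_i)\in\Lambda$ converge to $(S,a)\in B_{L(E)}\times\Delta$. Then $q=Sa\in F$ and
$$\norm{S^*e^*}=\lim\norm{S_i^*e^*}=\lim\norm{(S_ia_i)^*e^*}=\norm{a^*S^*e^*},\qquad e^*\in E^*.$$
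By $(L)$, $q$ is surjective and $\ker q$ is an $M$-ideal. Hence $S$ is invertible, $a^*$ is an isometry and $\ker a=\ker q$. So $a\in\partial$, which proves the claim.

By $(L)$, the continuous map $(S,a)\mapsto Sa$ sends $\Lambda$ onto $F$. By the Hahn--Banach theorem, $\mu$ is the image of some $\mu_1\in M(\Lambda,E^*)$ of the same norm. Define $\mu_2$ by
$$\int f\di\mu_2=\int Sf(a)\di\mu_1(S,a),\qquad f\in C(\Delta,E).$$
Then $\norm{\mu_2}\le\norm\mu$, the measure $\mu_2$ agrees with $\mu$ on $H$, and it is carried by a compact subset of $\partial\cap\Delta_J$. As functions from $H$ are equivariant, we may take $\widetilde\mu=\Pi^*\mu_2$.
\end{proof}

\begin{prop}\label{p:representation}
Assume that $X$ is $E$-homogeneous, that $(L)$ holds and that $R$ is isometric on $M_0$. Then $x\mapsto\widehat x|_\Delta$ is an isometry of $X$ onto $H$, and $X$ has property $(I)$.
\end{prop}

\begin{proof}
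The map is an isometry by Section~\ref{ss:homog}. If $\mu\in M(\Delta,E^*)$ annihilates its range, then $R\widetilde\mu=0$. Hence $\widetilde\mu=0$, so $\mu$ annihilates $H$. By the Hahn--Banach theorem the range equals $H$.

Each functional on $X$ is represented by a measure on $\Delta$. So, by Lemma~\ref{l:transfer}, $R$ is an isometry of $M_0$ onto $X^*$. Let $J$ be an intersection of $M$-ideals. The restriction to $\Delta_J$ is an $L$-projection on $M_0$. Therefore
$$N=\{R\mu\setsep\mu\in M_0\mbox{ is carried by }\Delta_J\}$$
is an $L$-summand of $X^*$. By Lemma~\ref{l:transfer}, its unit ball equals $R(B_{M(\Delta_J,E^*)})$, which is weak$^*$ compact. Thus $N$ is weak$^*$ closed by the Krein--\v{S}mulyan theorem. Finally, $N_\perp=\bigcap_{q\in\Delta_J}\ker q=J$ by \eqref{eq:hull}. So $J$ is an $M$-ideal.
\end{proof}

\subsection{Characterizations of $G$-spaces}

We start with the vector-valued result.

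\begin{thm}\label{t:vectorG}
Assume that $X^*$ is isometric to $L^1(\lambda,E^*)$. Then $X$ has property $(I)$ if and only if it satisfies $(L)$. In this case $X$ is isometric to $H$.
\end{thm}

\begin{proof}
The space $X$ is $E$-homogeneous, and $R$ is isometric on $M_0$ by Theorem~\ref{t:CM}. It remains to use Corollary~\ref{c:L} and Proposition~\ref{p:representation}.
\end{proof}

The next theorem solves Uttersrud's problem.

\begin{thm}\label{t:uttersrud}
For a real Banach space $X$ the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is a $G$-space.
\item $X$ is an $L^1$-predual and every intersection of $M$-ideals of $X$ is an $M$-ideal.
\item The kernel of each extreme point of $B_{X^*}$ is an $M$-ideal and every intersection of $M$-ideals of $X$ is an $M$-ideal.
\end{enumerate}
Assertions $(1)$ and $(2)$ are equivalent for complex spaces as well.
\end{thm}

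\begin{proof}
$(3)\implies(1)$ for $\ef=\er$: Condition $(L)$ holds by Corollary~\ref{c:L}, and $R$ is isometric on $M_0$ by Theorem~\ref{t:real}. By Proposition~\ref{p:representation}, $X$ is isometric to the $G$-space $H$.

For both fields, $(2)\implies(3)$ was noted in Section~\ref{ss:homog}, and $(2)\implies(1)$ is Theorem~\ref{t:vectorG} with $E=\ef$.

$(1)\implies(2)$: This implication is known. Every $G$-space is an $L^1$-predual, see \cite{LW} and, for complex scalars, \cite{olsen}. We recall a proof of property $(I)$ (cf. \cite{uttersrud}) which works for both fields.

Let $X\subset C(K)$ be given by two-point relations. Extreme functionals are multiples of evaluations. So, by (M3), every intersection of $M$-ideals has the form $J=\{f\in X\setsep f|_D=0\}$ with $D\subset K$. By \cite[Theorem I.2.2]{HWW}, $J$ is an $M$-ideal provided that for any $f\in B_X$ and $g_1,g_2,g_3\in B_J$ there is $g\in J$ with $\norm{f+g_k-g}\le1$ for $k=1,2,3$.

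Put $m=\max_k\abs{g_k}$ and $g=f\min\{1,m/\abs f\}$, with $g=0$ where $f=0$. The function $g$ is continuous, vanishes on $D$ and satisfies the relations defining $X$. Moreover, $\abs{f+g_k-g}\le(\abs f-m)^++m\le1$.
\end{proof}

We can also remove separability from Gleit's theorem \cite{gleit}. Recall that a \emph{simplex space} is an ordered Banach space with a closed cone whose dual is an $AL$-space. Its closed ideals are the preannihilators of the weak$^*$ closed lattice ideals of the dual, i.e., its $M$-ideals (see \cite{effros-simplex,AE}).

\begin{cor}
If every intersection of closed ideals of a simplex space $X$ is an ideal, then $X$ is a Kakutani $M$-space.
\end{cor}

\begin{proof}
By Theorem~\ref{t:vectorG} we may identify $X$ with $H$. Each extreme functional is positive or negative. So $\Delta=\Delta_+\cup-\Delta_+$, where $\Delta_+$ is the set of positive elements of $\Delta$. Given $x\in X$, the function equal to $\abs{\widehat x}$ on $\Delta_+$ and to $-\abs{\widehat x}$ on $-\Delta_+$ belongs to $H$. Since $\Delta_+$ determines the norm and the order, $X$ is a closed sublattice of $C(\Delta_+)$.
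\end{proof}

\subsection{Other target spaces}

For $E=\er$ we have shown that an $E$-homogeneous space with property $(I)$ has unique boundary measures. No other $E$ behaves in this way. The model is the disc algebra, whose $M$-ideals are well known (see \cite[Section I.1]{HWW}).

\begin{prop}\label{p:example}
If $\dim_\er E\ge2$, then there is a separable $E$-homogeneous space $X$ with property $(I)$ and a nonzero $\mu\in\Mb(X,E)$ with $R\mu=0$.
\end{prop}

\begin{proof}
Let $n=\dim_\ef E$. Take a bounded plane domain $D$ whose boundary consists of $n$ disjoint circles, with natural parametrizations $\gamma_1,\dots,\gamma_n$ defined on the unit circle $\TT$. Let $A(D)$ be the space of functions continuous on $\overline D$ and holomorphic in $D$. We use two classical facts (see \cite[Chapter 4]{fisher}). Measures on the boundary of $D$ which annihilate $A(D)$ are absolutely continuous with respect to arc length. A nonzero $g\in A(D)$ cannot vanish on a boundary set of positive length. For $g\in A(D)$ write $\vec g=(g\circ\gamma_k)_{k\le n}\in C(\TT,\ce^n)$.

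If $\ef=\ce$, identify $E$ linearly with $\ce^n$, and put $K=\TT$ and $X=\{\vec g\setsep g\in A(D)\}$. If $\ef=\er$, then $n\ge2$. So there is a real-linear bijection $(T_1,T_2)\colon\ce^n\to E\times E$ such that $T_jw=0$ implies $w_j=0$ for $j=1,2$. In this case put $K=\TT\times\{1,2\}$ and let $X$ consist of the functions $(t,j)\mapsto T_j\vec g(t)$, $g\in A(D)$.

In both cases $X$ is a proper closed subspace of $C(K,E)$, all measures from $X^\perp$ are absolutely continuous, and no nonzero element of $X$ vanishes on a set of positive length.

For a closed set $F\subset K$ let $J_F=\{f\in X\setsep f|_F=0\}$. If $F$ has positive length, then $J_F=\{0\}$. Otherwise
$$X^*=M(F,E^*)\oplus_1\left(M(K\setminus F,E^*)/X^\perp\right).$$
The first summand has a weak$^*$ compact unit ball, so it equals $J_F^\perp$. Thus every $J_F$ is an $M$-ideal. We also see that the evaluations $a_t$, $t\in K$, belong to $\partial$ and have pairwise different kernels. Each extreme point of $B_{X^*}$ is of the form $e^*\circ a_t$, so $X$ is $E$-homogeneous. As in \eqref{eq:hull}, each $M$-ideal is an intersection of kernels of evaluations. Hence $X$ has property $(I)$.

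The map $(U,t)\mapsto Ua_t$ is a homeomorphism of $\Gamma\times K$ into $\partial$. By the Tietze theorem and an application of $\Pi$, each function in $C(K,E)$ is of the form $t\mapsto h(a_t)$ with $h\in C(\Omega,E)$ equivariant. Take a nonzero measure from $X^\perp$ and let $\mu_1$ be its image under $t\mapsto a_t$. Then $\mu=\Pi^*\mu_1$ is a nonzero element of $M_0$ and $R\mu=0$.
\end{proof}

\section{Overview of the results}

We close with a summary. As before, $X$ is an arbitrary Banach space and $E$ is finite-dimensional without nontrivial $M$-ideals.

\begin{itemize}
\item The equivariant $E^*$-valued boundary measures represent $X^*$ bijectively and isometrically exactly if $X^*$ is isometric to some $L^1(\lambda,E^*)$ (Theorem~\ref{t:CM}).
\item If the $M$-ideals of $X$ are stable under intersections, then limits of $M$-ideals of bounded codimension are $M$-ideals (Theorem~\ref{t:limit}).
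\item A predual of $L^1(\lambda,E^*)$ has this stability property if and only if it satisfies $(L)$. It is then a space of continuous $E$-valued functions defined by two-point relations (Theorem~\ref{t:vectorG}).
\item For $E=\er$ the assumption on the dual may be replaced by homogeneity. Hence Uttersrud's two conditions characterize real $G$-spaces (Theorem~\ref{t:uttersrud}). For every other $E$ the analogous conditions do not imply uniqueness (Proposition~\ref{p:example}).
\item Our proofs rely on the compactness of $\Omega$ and $\Gamma$ and on the bound for codimensions. Infinite-dimensional target spaces are not covered.
\end{itemize}

\end{document}
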